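\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\BZ}{\mathbb Z}\newcommand{\BQ}{\mathbb Q}\newcommand{\BF}{\mathbb F}
\newcommand{\BX}{\mathbb X}\newcommand{\BP}{\mathbb P}\newcommand{\BM}{\mathbb M}
\newcommand{\CA}{\mathcal A}\newcommand{\CF}{\mathcal F}\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}\newcommand{\CM}{\mathcal M}\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}\newcommand{\CY}{\mathcal Y}
\newcommand{\sS}{\mathscr S}\newcommand{\sP}{\mathscr P}\newcommand{\sV}{\mathscr V}
\newcommand{\eG}{\mathsf G}\newcommand{\eK}{\mathsf K}\newcommand{\eV}{\mathsf V}
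\newcommand{\GL}{\mathrm{GL}}\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Mint}{\CM^{\mathrm{int}}}
\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}
\newcommand{\sd}{\blacklozenge}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}\DeclareMathOperator{\Spd}{Spd}

\begin{document}

\title[Hodge tensors and canonical integral models]
{Hodge tensors and the canonical integral models of Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pappas and Rapoport on the existence
and uniqueness of canonical integral models of Shimura varieties of Hodge type
with parahoric level. The proof needs neither the classification of shtukas
over perfect schemes nor the extension theorem for homomorphisms of shtukas.
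\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Shimura variety of Hodge type lies inside a moduli space of abelian
varieties. It therefore has an evident integral model, the normalization of its
closure. Kisin \cite{Ki1} proved that this model is smooth when the level at an
odd prime $p$ is hyperspecial, and Kisin and Pappas \cite{KP} described its
singularities for parahoric level under tameness hypotheses. Pappas and
Rapoport \cite{PR} then characterized the model in terms of Scholze's $p$-adic
shtukas, for every $p$ and without tameness. Their proof passes through a
general theory of shtukas over schemes. In this paper we replace that theory by
three short statements about Witt vectors and Frobenius invariants.

\subsection{Results on integral models}
Let $(\eG,X)$ be a Shimura datum whose connected center has the same split rank
over $\BQ$ as over $\mathbb R$; this is automatic for Hodge type. Let $E$ be a
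$p$-adic completion of the reflex field, $\mu$ the class of the Hodge
cocharacter, and $\CG$ a parahoric model of $G=\eG_{\BQ_p}$. For
$\eK=\CG(\BZ_p)\eK^p$ with $\eK^p$ sufficiently small, write $\Sh_\eK$ for the
Shimura variety over $E$. Level structures at $p$ form a pro-\'etale
$\CG(\BZ_p)$-torsor $\BP_\eK$ on $\Sh_\eK$. This torsor and its Hodge--Tate
period map define a $\CG$-shtuka $\sP_{\eK,E}$ bounded by $\mu$, see
\cite[\S 4.1]{PR} for the definition. The main theorem of \cite{PR}
(Theorems 1.3.2 and 4.5.2 there) is the following.

\begin{theorem}[see \S\S\ref{ss:models}--\ref{ss:compl}]\label{main}
Suppose that $(\eG,X)$ is of Hodge type and that the parahoric $\CG$ is the
full stabilizer group scheme of a point of the extended building of $G$. Then
the $\Sh_\eK$ have normal, flat, separated models $\sS_\eK$ of finite type over
$O_E$, with finite \'etale transition maps as $\eK^p$ varies, such that the
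following hold.
\begin{itemize}
\item[a)] If $V$ is a discrete valuation ring of mixed characteristic $(0,p)$
over $O_E$, then
$(\varprojlim_{\eK^p}\sS_\eK)(V)=(\varprojlim_{\eK^p}\Sh_\eK)(V[1/p])$.
\item[b)] There is a $\CG$-shtuka $\sP_\eK$ over $\sS_\eK$, bounded by $\mu$,
with generic fiber $\sP_{\eK,E}$.
\item[c)] For $x\in\sS_\eK(k)$ we have $x^*\sP_\eK\simeq(\CG,b_x\phi)$ with
$b_x\in G(\breve\BQ_p)$, and there is an isomorphism
\[
\Theta_x\colon\wh{\Mint_{\CG,b_x,\mu}}_{/x_0}\xrightarrow{\ \sim\ }
(\wh{\sS_\eK}_{/x})^\Diamond
\]
which identifies $\sP_\eK$ with the tautological shtuka. In particular, the
source is representable.
\end{itemize}
\end{theorem}

The source of $\Theta_x$ is the completion of the integral local Shimura
variety at its base point, see \S\ref{ss:LSV}. The same method gives the
uniqueness statement \cite[Thm.~1.3.4]{PR}, so the models do not depend on the
Hodge embedding.

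\begin{theorem}[see \S\ref{ss:uniq}]\label{uniq}
Let $(\eG,X)$ and the parahoric $\CG$ be arbitrary. If two systems of models
have the properties listed in Theorem \ref{main}, then the identity of the
generic fibers extends to an isomorphism between them.
\end{theorem}

\subsection{Results on shtukas}
We cut out $G$ in a general linear group by one tensor $s$, chosen so that its
orbit is \emph{closed}. The three statements are then as follows.
\begin{itemize}
\item[1)] If a shtuka over $\Spa(B,B^\circ)$ comes from a
$W(B^\circ)$-module, its Frobenius invariant sections lie in that module
(Lemma \ref{integral}). This is one inequality between Gauss norms.
\item[2)] Over a connected base with a dense set of classical points, the
Frobenius invariant sections of a constant isocrystal are constant
(Lemma \ref{constant}).
\item[3)] Let $A$ be a perfect ring and $f\in A$ a non-zero-divisor. If a
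$W(A)$-module with a tensor is modelled on $s$ over $W(A[1/f])$, then it is
modelled on $s$ locally for the $v$-topology (Proposition \ref{spread}).
\end{itemize}
To prove b), we apply 1) and 3) to the completed absolute integral closure of
an affine chart of $\sS_\eK$, and descend by Galois theory. Statement 2)
produces the framing needed in c), and it also gives uniqueness.

Let us compare this with \cite{PR}. There the tensors are extended by an
analogue of Tate's theorem for arbitrary shtukas (Thm.~2.7.7, which rests on
Props.~2.1.3, 2.7.2, 2.7.4 and 2.7.6). The torsor is built from the
classification of shtukas over perfect schemes by Sen theory (Thm.~2.3.8), a
Tannakian construction of $G$-isocrystals, and a gluing argument (\S 4.6.3).
Property c) uses a closed immersion theorem for integral local Shimura
varieties (Prop.~3.6.2) and a study of Harder--Narasimhan filtered automorphism
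groups (\S 4.7.2). None of these is needed here, and we take only definitions
from \cite{PR}.

Apart from foundations, we quote three substantial local results, on which
\cite{PR} also relies. They are Ansch\"utz's theorem on $G$-torsors, Gleason's
correspondence between completions, and the normality of local models. They are
stated in Theorems \ref{inputs} and \ref{gleason}.

\subsection{Earlier work}
The later treatments \cite{DHKZ,DY} of parahoric level start from the arguments
of \cite{PR}. For hyperspecial level there are other approaches, by prismatic
methods \cite{IKY,MY}, and the shtuka was also constructed by Wu \cite{Wu}, who
argues on perfectoid valuation rings. General comparisons between shtukas and
Witt vector modules are proved in \cite{Gu,GIZ}; we do not use them.

Several ideas below are borrowed. Statement 1) is known, as part of Fargues'
theorem \cite[Thm.~14.1.1]{SW} and of \cite[Prop.~2.2.7]{PR}. The latter is also
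proved by a norm estimate, made near $[\varpi]=0$ rather than on Witt
coordinates; comp.\ also \cite[Rem.~4.29]{BMS}. The Galois argument in 2) is a
suggestion of Scholze recorded in \cite[Rem.~4.2.8]{PR}. In 3), properness of
the affine flag variety is used as in \cite[\S 9]{An}. The passage to a
perfectoid cover, the argument of \S\ref{ss:conn} and the dimension count in
\S\ref{ss:compl} follow \cite{PR}. The idea of proving uniqueness on completed
local rings goes back to Pappas \cite{Pa}.

\medskip
\noindent{\bf Notations:}
\begin{itemize}
\item $\breve E$ is the completed maximal unramified extension of $E$, with
ring of integers $\breve O$ and residue field $k$.
\item A \emph{geometric point} is $\Spa(C,C^+)$, where $C$ is a complete
algebraically closed non-archimedean field of characteristic $p$ and $C^+$ is
an open bounded valuation subring.
\item A subscript $\eta$ denotes the generic fiber of a $v$-sheaf. For a scheme
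$\sS$ over $O_E$, we write $\sS^\sd$ for the $v$-sheaf of its $p$-adic
completion.
\end{itemize}

\section{Shtukas and tensors}

\subsection{Preliminaries}\label{ss:prelim}
We use the language of \cite{SW} and \cite{Sc2}.

\subsubsection{Shtukas}
Let $S=\Spa(B,B^+)$ be affinoid perfectoid of characteristic $p$, with
pseudo-uniformizer $\varpi$. Normalize the rank one points by $|\varpi|=1/p$
and let $|\cdot|$ be the resulting spectral norm. The space
$\CY_{[0,\infty)}(S)=\Spa W(B^+)\setminus\{[\varpi]=0\}$ is the union of the
affinoids $\CY_{[0,r]}(S)=\{|p|^r\le|[\varpi]|\}$, and
\begin{equation}\label{ring}
\CO(\CY_{[0,r]}(S))=\Big\{\sum_{i\ge0}[x_i]p^i\in W(B)\ \Big|\
|x_i|\,p^{-i/r}\to0\Big\},
\end{equation}
cf.\ \cite[proof of Prop.~11.2.1]{SW}. This ring is $p$-torsion-free, with
quotient $B$ modulo $p$. A section of a vector bundle on $\CY_{[0,\infty)}(S)$
is determined by its restriction to any $\CY_{[r,\infty)}(S)$.

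Given an untilt $S^\sharp$, defined by $\xi\in W(B^+)$, a $\CG$-shtuka is a
$\CG$-torsor $\sP$ on $\CY_{[0,\infty)}(S)$ with an isomorphism
$\phi^*\sP\simeq\sP$ away from $S^\sharp$ which is meromorphic along
$S^\sharp$. These objects form a $v$-stack \cite[Prop.~19.5.3]{SW}. A shtuka is
\emph{bounded by $\mu$} if its relative position lies in the local model
$\BM_{\CG,\mu}$, a closed $L^+\CG$-stable subsheaf of the Beilinson--Drinfeld
Grassmannian \cite{AGLR}. This is a closed condition. A shtuka over an
$O_E$-scheme $\sS$ consists of shtukas over $\sS^\sd$ and over
$\sS_E^\Diamond$, identified over $(\sS^\sd)_\eta$.

\subsubsection{BKF-modules}
A \emph{BKF-module} over an integral perfectoid ring $R=W(R^\flat)/\xi$ is a
finite projective $W(R^\flat)$-module $N$ with an isomorphism
$\phi^*N[1/\xi]\simeq N[1/\xi]$. For $R=B^{\sharp+}$ it restricts to a shtuka
over $S$. Dieudonn\'e theory \cite[Thm.~17.5.2]{SW} attaches a BKF-module
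$M(\BX)$ to each $p$-divisible group $\BX$ over $R$, compatibly with base
change. We use the covariant functor, with leg moved to $\xi=0$ and with
$M(\BQ_p/\BZ_p)$ the unit object.

\subsubsection{$v$-sheaves}
We use the following facts, cf.\ \cite[8.7, 12.5, 12.9, 12.10]{Sc2}. The
presheaf $\CO^+$ is a $v$-sheaf. A qcqs map of small $v$-sheaves which is
bijective on geometric points is an isomorphism. A surjection of small
$v$-sheaves induces a quotient map of topological spaces, and topological
images commute with base change. Finally, if geometric points
$\Spa(C_i,C_i^+)\to S$ are jointly surjective, then the \emph{product of
points} $\Spa((\prod C_i^+)[1/\varpi],\prod C_i^+)$ is a $v$-cover of $S$.

\begin{lemma}\label{dense}
Let $A$ be a $p$-torsion-free adic ring, formally of finite type over $O_E$ or
$\breve O$. The classical points of $(\Spd A)_\eta$ are dense in $|\Spd A|$. If
$A$ is normal and local, then $|(\Spd A)_\eta|$ and $|\Spd A|$ are connected.
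\end{lemma}

\begin{proof}
Classical points are dense in the rigid space $(\Spf A)^{\rm rig}$, and this
space is connected in the second case by \cite[Lem.~7.3.5]{dJ}. It remains to
see that the generic fiber is dense (comp.\ \cite[Lem.~2.17]{AGLR}). The
diamond of the analytic adic space $\{u\ne0\}\subset\Spa A[\![u]\!]$ maps onto
$\Spd A$. A non-empty rational subset of this space has ring of functions
$A_0[1/u]\neq0$, where $A_0$ is noetherian, $u$-adically complete and
$p$-torsion-free. The ring $A_0[1/u]$ is Jacobson (EGA IV, 10.5.7), so it has a
maximal ideal not containing $p$. This ideal is the support of a point
\cite[Lem.~1.4]{Hu}.
\end{proof}

\subsection{Frobenius invariant sections}
This subsection proves statements 1) and 2) of the introduction.

\begin{lemma}\label{integral}
Let $S=\Spa(B,B^\circ)$, fix an untilt, and let $N$ be a BKF-module over
$B^{\sharp\circ}$. Every $\phi$-invariant section $v$ of the associated shtuka
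over $\CY_{[0,\infty)}(S)$ lies in $N$.
\end{lemma}

\begin{proof}
By \eqref{ring} we have $v\in N\otimes W(B)$. After writing $N$ as a summand of
a free module, the claim is that certain Teichm\"uller coefficients have
spectral norm $\le1$. This can be tested at rank one points. So we may assume
that $B=C$ is a field, and then $N$ is free.

For $0<\rho<1$, the Gauss norm $|\sum[x_i]p^i|_\rho=\sup_i|x_i|\rho^i$ is
multiplicative \cite[\S 1.4]{FF} and non-decreasing in $\rho$. It is $\le1$ on
$W(O_C)$, and $|\xi|_\rho\ge\rho$ since the coefficient of $p$ in $\xi$ is a
unit. Choose a basis of $N$ and let $|v|_\rho$ be the largest norm of a
coordinate of $v$; it is finite by \eqref{ring}. Invariance gives
$\xi^d\phi(v)=\Phi v$ for some $d\ge0$ and some matrix $\Phi$ over $W(O_C)$.
Hence
\[
\rho^{pd}\,|v|_\rho^p=\rho^{pd}\,|\phi(v)|_{\rho^p}
\le|\xi^d\phi(v)|_{\rho^p}\le|v|_{\rho^p}\le|v|_\rho .
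\]
Thus $|v|_\rho\le\rho^{-pd/(p-1)}$. Letting $\rho\to1$, we find that every
Teichm\"uller coefficient has norm $\le1$.
\end{proof}

Let $N$ be an isocrystal over $k$. For $S$ over $k$, let $\mathbf B(N)(S)$ be
the group of $\phi$-invariant sections of $N\otimes\CO$ over
$\CY_{[r,\infty)}(S)$. It does not depend on $r>0$: it is the Banach--Colmez
space of the bundle given by $N$ on the Fargues--Fontaine curve.

\begin{lemma}\label{constant}
Let $\CF$ be a small $v$-sheaf over $\Spd\breve O$. Assume that $|\CF|$ is
connected and that the points $\Spd F\to\CF$ with $F/\breve E$ finite are
dense. Then $\mathbf B(N)(\CF)=N^{\phi=1}$.
\end{lemma}

\begin{proof}
We may assume that $N$ is simple. If its slope is zero, then
$\mathbf B(N)=\underline{\BQ_p}$ by \cite[Prop.~II.2.5]{FS}, and a continuous
map $|\CF|\to\BQ_p$ is constant. Otherwise $N^{\phi=1}=0$. A section over
$\Spd F$ is a Galois invariant element of
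$\mathbf B(N)(\mathbb C_p^\flat)=(N\otimes B^+_{\rm crys})^{\phi=1}$. It
vanishes, because $(B^+_{\rm crys})^{{\rm Gal}(\bar F/F)}=\breve\BQ_p$ by
\cite{Fo}. The zero section of $\mathbf B(N)$ is a closed immersion
\cite[Prop.~II.2.16]{FS}, so by density every section over $\CF$ vanishes.
\end{proof}

\subsection{Parahoric torsors defined by a tensor}\label{ss:tensors}
Let $\Lambda$ be a free $\BZ_p$-module of rank $n$, and let $\CH=\GL(\Lambda)$,
with generic fiber $H$. We fix a closed embedding $G\subset H$ such that
\begin{equation}\label{stab}
\CG(\breve\BZ_p)=G(\breve\BQ_p)\cap\CH(\breve\BZ_p).
\end{equation}
It extends to a homomorphism $\CG\to\CH$ by \cite[1.7.6]{BT}.

Since $G$ is reductive, $H/G$ is affine. It therefore embeds as a closed orbit
in a representation of $H$, and every representation is a summand of a sum of
tensor representations. So there are a functor
$N^\otimes=\bigoplus_iN^{\otimes m_i}\otimes(N^\vee)^{\otimes n_i}$ (a finite
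sum) and an element $s\in\Lambda^\otimes$ such that \emph{$G$ is the stabilizer
of $s$ in $H$ and the orbit $H\cdot s$ is closed}.

A \emph{pair} over a $\BZ_p$-algebra $\Omega$ is a projective module $N$ of
rank $n$ together with an element $t\in N^\otimes$. It is \emph{standard} if it
is isomorphic to $(\Lambda\otimes\Omega,s)$. Twisting $(\Lambda,s)$ by a
$\CG$-torsor gives a pair.

\begin{theorem}\label{inputs}
{\rm a) (Zhu \cite[\S 1.4]{Zhu}, Bhatt--Scholze \cite[\S 9]{BS})} The \'etale
sheaf $\Gr_\CG$ associated with $A\mapsto G(W(A)[1/p])/\CG(W(A))$ on perfect
$\BF_p$-algebras is an increasing union of perfections of projective schemes.

{\rm b) (Ansch\"utz \cite[Thm.~11.4]{An})} If $A$ is a perfect $\BF_p$-algebra,
every $G$-torsor over $W(A)[1/p]$ becomes trivial over $W(A')[1/p]$ for some
$v$-cover $\Spec A'\to\Spec A$ of perfect schemes. \qed
\end{theorem}

\begin{lemma}\label{ff}
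Let $\Omega$ be a $p$-torsion-free $\BZ_p$-algebra with $\Omega/p$ perfect.
Then $\CG(\Omega)$ is the stabilizer of $s$ in $\CH(\Omega)$. Moreover, over
$\Omega$ or over $\CY_{[0,\infty)}(S)$, every isomorphism between the pairs of
two $\CG$-torsors comes from a unique isomorphism of the torsors.
\end{lemma}

\begin{proof}
By \eqref{stab}, the fiber of $\Gr_\CG\to\Gr_\CH$ over the base point has a
single $k$-point. So it has a single $K$-point for each algebraically closed
field $K$ of characteristic $p$. This is the first claim for $\Omega=W(K)$.

In general, let $h\in\CH(\Omega)$ fix $s$, so that $h\in G(\Omega[1/p])$. If
$h\notin\CG(\Omega)$, some function on $\CG$ takes at $h$ a value $c/p^m$ with
$m\ge1$ and $c\in\Omega\setminus p\Omega$. Choose a map $\Omega/p\to K$ which
does not kill $c$. It lifts to $\Omega\to W(K)$, and $c$ becomes a unit. This
contradicts the case already treated.

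\'Etale $\Omega$-algebras satisfy the same hypotheses as $\Omega$, so the last
claim over $\Omega$ follows by descent. It applies to the rings \eqref{ring},
hence to $\CY_{[0,\infty)}(S)$, cf.\ \cite[\S 19.5]{SW}.
\end{proof}

\begin{proposition}\label{spread}
Let $A$ be a perfect $\BF_p$-algebra and $f\in A$ a non-zero-divisor. Let
$(N,t)$ be a pair over $W(A)$ which is standard over $W(A[1/f])$.
\begin{itemize}
\item[(i)] For every map $A\to V$ to a valuation ring, $(N,t)$ is standard over
$W(V')$ for some extension of valuation rings $V\subset V'$ with
${\rm Frac}\,V'$ algebraically closed.
\item[(ii)] For every map $A\to K$ to an algebraically closed field, $(N,t)$ is
standard over $W(K)$.
\end{itemize}
\end{proposition}

\begin{proof}
The orbit $H\cdot s$ twists to a closed subscheme of the vector bundle
$N^\otimes[1/p]$. The section $t$ lies in this subscheme over
$W(A[1/f])[1/p]$, hence already over the subring $W(A)[1/p]$. Since
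$H\to H\cdot s$ is a $G$-torsor, the isomorphisms from $(\Lambda,s)$ to $(N,t)$
form a $G$-torsor $P$ over $W(A)[1/p]$.

Call a prime of $A$ \emph{good} if the pair is standard over $W(K)$ for some
algebraically closed extension $K$ of its residue field. We first prove (i)
when the kernel of $A\to V$ is good. After extending $V$, we may assume that
$K={\rm Frac}\,V$ is algebraically closed, that the pair is standard over
$W(K)$, and, by Theorem \ref{inputs} b), that $P$ is trivial over $W(V)[1/p]$.
In a trivialization of $P$ we have $t=s$ and
\[
N\otimes W(V)=h(\Lambda\otimes W(V)),\qquad
N\otimes W(K)=g(\Lambda\otimes W(K)),
\]
with $h\in H(W(V)[1/p])$ and $g\in G(W(K)[1/p])$. By Theorem \ref{inputs} a),
$\Gr_\CG(V)=\Gr_\CG(K)$. As $V$ is strictly henselian, we may therefore take
$g\in G(W(V)[1/p])$. Now $W(V)[1/p]\cap W(K)=W(V)$, so $g^{-1}h\in\CH(W(V))$.
Thus $g$ identifies the standard pair with $(N,t)$ over $W(V)$.

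Minimal primes do not contain $f$, so they are good. Any prime $\mathfrak p$ is
the image of the closed point under some $\Spec V\to\Spec A$ which sends the
generic point to a minimal prime. Passing to the residue field of $V'$ shows
that $\mathfrak p$ is good. This proves (i).

For (ii), the torsor $P$ is trivial over $W(K)[1/p]$ by Steinberg's theorem, so
$N$ defines a $K$-point of $\Gr_\CH$. The fiber of $\Gr_\CG$ over this point is
non-empty by (i). Hence it has a $K$-point, which is the assertion.
\end{proof}

\section{Integral local Shimura varieties and their completions}

\subsection{Definitions and functoriality}\label{ss:LSV}
Let $b\in G(\breve\BQ_p)$ be such that the shtuka $(\CG,b\phi)$ over $\Spd k$
is bounded by $\mu$. The $v$-sheaf $\Mint_{\CG,b,\mu}$ over $\Spd\breve O$
classifies $\CG$-shtukas $\sP$ bounded by $\mu$ together with a \emph{framing},
i.e., an isomorphism $\iota\colon(G,b\phi)\simeq\sP$ over $\CY_{[r,\infty)}$
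for $r\gg0$, cf.\ \cite[Def.~25.1.1]{SW}. Its base point $x_0$ is $(\CG,b\phi)$
with the identity framing. Its generic fiber is the diamond of a rigid space
\'etale over the flag variety of type $\mu$, cf.\ \cite[\S 24.1]{SW}. In
particular, the generic fiber is smooth of pure dimension $\dim X$.

The completion
\[
\CN_b=\wh{\Mint_{\CG,b,\mu}}_{/x_0}
\]
is by definition the subsheaf of points which specialize to $x_0$, in the sense
of Gleason \cite[\S 4]{Gl1}, \cite{Gl2}. Specialization is functorial, and for
formal schemes it is the usual notion.

\begin{lemma}\label{mono}
In the situation of \eqref{stab}, push-out defines a monomorphism
$j\colon\Mint_{\CG,b,\mu}\to\Mint_{\CH,b,\mu}$, where the target is taken over
$\breve O$.
\end{lemma}

\begin{proof}
Take two framed $\CG$-shtukas and an isomorphism between the associated framed
vector bundle shtukas. It preserves the tensors over $\CY_{[r,\infty)}$, where
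both correspond to $s$ under the framings. So it preserves them everywhere, and
Lemma \ref{ff} applies.
\end{proof}

\subsection{Connectedness}\label{ss:conn}
Let $L$ be the $v$-sheaf of groups whose value on $\Spa(B,B^+)$ consists of the
$g\in\CG(W(B^+))$ with $g\equiv1$ modulo $[\varpi]$ for some
pseudo-uniformizer $\varpi$.

\begin{theorem}\label{gleason}
{\rm a) (Gleason \cite[Thm.~3]{Gl2})} There are a closed point $y$ of
$\BM_{\CG,\mu}$ and maps of small $v$-sheaves over $\Spd\breve O$,
\[
\CN_b\longleftarrow\wt\CN\xrightarrow{\ q\ }\wh{\BM_{\CG,\mu}}_{/y},
\]
each of which is an $L$-torsor for the $v$-topology.

{\rm b) (Ansch\"utz--Gleason--Louren\c co--Richarz \cite{AGLR},
Gleason--Louren\c co \cite[Cor.~1.4]{GL})} The $v$-sheaf $\BM_{\CG,\mu}$ is
represented by a normal, flat and proper $O_E$-scheme. \qed
\end{theorem}

\begin{proposition}\label{conn}
The space $|\CN_{b,\eta}|$ is connected, and it is dense in $|\CN_b|$.
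\end{proposition}

\begin{proof}
Fix $S$ and $\varpi$. Then $L\times S$ is the increasing union of the
subsheaves defined by $g\equiv1$ modulo $[\varpi^{1/p^m}]$. Formal coordinates
along the unit section of $\CG$ identify such a subsheaf with
$([\varpi^{1/p^m}]W(\CO^+))^{\dim G}$, hence with the infinite-dimensional ball
$\varprojlim_e\mathbb B^e_S$. This ball is open over $S$, since each
$\mathbb B^e_S$ is and the projections are surjective. It is connected when $S$
is a geometric point, since its ring of functions is then a domain. Both
properties pass to the union $L\times S$.

It follows that $|q|$ is open, and that each of its fibers in characteristic
zero lies in a connected subset of $|\wt\CN_\eta|$. The generic fiber of the
target of $q$ is connected and dense, by Theorem \ref{gleason} b) and Lemma
\ref{dense}. So the same holds for $\wt\CN$, and then for its image $\CN_b$.
\end{proof}

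\section{Global Shimura varieties and their integral models}

In \S\S\ref{ss:models}--\ref{ss:compl} we assume the hypotheses of Theorem
\ref{main}.

\subsection{The models and property a)}\label{ss:models}
The construction is the usual one. Choose a Hodge embedding
$\eG\subset\GSp(\eV)$. By Landvogt \cite{La}, the extended building of $G$ over
$\breve\BQ_p$ embeds in that of $\GL(\eV)$, equivariantly for $G(\breve\BQ_p)$
and for Frobenius. Hence $\CG(\breve\BZ_p)$ is the common stabilizer in
$G(\breve\BQ_p)$ of finitely many lattices $\Lambda_1,\dots,\Lambda_m$ of
$\eV_{\BQ_p}$. Replace $\eV$ by $\eV^m$, put $\Lambda=\bigoplus\Lambda_i$, and
scale the symplectic form so that it is integral on $\Lambda$. Then
\eqref{stab} holds, and we choose $s$ as in \S\ref{ss:tensors}.

For a small compact open subgroup $\eK'\subset\GSp(\eV)(\mathbb A_f^p)$, let
$\CA_{\eK'}$ be the moduli scheme over $O_E$ of polarized abelian schemes with
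level $\eK'$ attached to $\Lambda$. For $\eK'\supset\eK^p$ small enough,
$\Sh_\eK\to\CA_{\eK',E}$ is a closed immersion \cite[2.1.2, 2.3.3]{Ki1}. Let
$\sS_\eK$ be the normalization of the closure of $\Sh_\eK$ in $\CA_{\eK'}$. It
is finite over $\CA_{\eK'}$. It does not depend on $\eK'$, because the
transition maps of the $\CA_{\eK'}$ are finite.

Let $\eK_1^p\subset\eK^p$ and choose $\eK_1'\subset\eK'$ accordingly. The
scheme $\sS_\eK\times_{\CA_{\eK'}}\CA_{\eK_1'}$ is finite \'etale over
$\sS_\eK$, hence normal, and $\Sh_{\eK_1}$ is open and closed in its generic
fiber. So $\sS_{\eK_1}$ is open and closed in it, and $\sS_{\eK_1}\to\sS_\eK$
is finite \'etale.

A point of $\varprojlim\Sh_\eK$ with values in $V[1/p]$ gives an abelian
variety with trivial Galois action on its prime-to-$p$ Tate module. By the
N\'eron--Ogg--Shafarevich criterion it extends to a $V$-point of each
$\CA_{\eK'}$. By finiteness it extends uniquely to a $V$-point of each
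$\sS_\eK$. This proves a).

\begin{remark}
In \cite[Conj.~4.2.2]{PR}, property a) comes with two supplements. The
prime-to-$p$ Hecke operators extend to the $\sS_\eK$, because they act on the
$\CA_{\eK'}$. And $\sS_\eK$ is proper when $\Sh_\eK$ is. The latter is not
addressed in the proof in \cite{PR}; for the models above it is
\cite[Cor.~4.1.7]{Ma}.
\end{remark}

From now on we drop $\eK$ and $\eK'$ from the notation. Let
$i\colon\sS\to\CA$ be the finite map, and let $\BX$ be the $p$-divisible group
of the universal abelian scheme. The BKF-modules $M=M(\BX)$ over the rings
$B^{\sharp+}$ define a vector bundle shtuka $\sV$ over $\sS^\sd$.

Over $(\sS^\sd)_\eta$, the shtuka $\sV$ is the push-out of $\sP_E$ along
$\CG\to\CH$. Indeed, a minuscule shtuka with leg in characteristic zero is
determined by its $\BZ_p$-local system and its Hodge--Tate filtration
\cite[\S\S 12.4, 23.3]{SW}. Both local systems are $T_p\BX$. At a geometric
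point the two filtrations are those of $\BX$ and of the abelian variety
(\cite[Thm.~14.4.1]{SW}, \cite[\S 2.2]{CS}), and these agree by
\cite[Prop.~4.15]{Sc1}. Hence $s$ defines a $\phi$-invariant section $t_E$ of
$\sV^\otimes$ over $(\sS^\sd)_\eta$.

\subsection{Extending the shtuka}\label{ss:ext}
We prove property b) in three steps.

\smallskip
\noindent\emph{Step 1: the tensor over an absolute integral closure.}
Let $\Spec A\subset\sS$ be a connected affine open which meets the special
fiber. Let $\wt A$ be the integral closure of $A$ in an algebraic closure of
its fraction field, and put $\Gamma={\rm Aut}(\wt A/A)$. The $p$-adic
completion $\wt A^\wedge$ is $p$-torsion-free and integral perfectoid
\cite[Lem.~3.10]{BMS}.

We claim that $\wt A^\wedge$ contains every power-bounded element $a$ of
$\wt A^\wedge[1/p]$. After subtracting an element of $\wt A^\wedge$, we may
assume that $a\in A_1[1/p]$, where $A_1$ is the normalization of $A$ in a
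finite extension. For some $c$, all $p^ca^m$ lie in $\wt A\cap A_1[1/p]=A_1$.
Since $A_1$ is noetherian and normal, $a\in A_1$.

The generic fiber of $\Spd\wt A^\wedge$ is therefore of the form
$\wt S=\Spa(B,B^\circ)$, where $B^\circ$ is the tilt of $\wt A^\wedge$. By
Lemma \ref{integral}, the value of $t_E$ on $\wt S$ is an element
\[
\tilde t\in M(\BX_{\wt A^\wedge})^\otimes .
\]
It is $\phi$-invariant. It is also $\Gamma$-invariant, since $t_E$ is defined
over $(\sS^\sd)_\eta$.

The torsor $\BP$ is trivial over $\wt A[1/p]$, so $\sP_E$ is trivial over
$\CY_{[0,r]}(\wt S)$ for small $r$. By \eqref{ring}, the pair $(M,\tilde t)$ is
standard over $W(B)$. Thus \emph{Proposition \ref{spread} applies to
$(M,\tilde t)$}, for the ring $B^\circ$ and $f=\varpi$.

\smallskip
\noindent\emph{Step 2: descent of the tensor.}
Let $V$ be a $p$-adically complete valuation ring with algebraically closed
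fraction field; we allow $pV=0$, and fields of characteristic $p$ in
particular. Any map $z\colon A\to V$ extends to $\wt A$ by integrality, hence
to $\wt A^\wedge$. Since $A$ is normal, two extensions differ by an element of
$\Gamma$, cf.\ \cite[Tag 0BRK]{St}. So the image
\[
t_z\in M(z^*\BX)^\otimes
\]
of $\tilde t$ depends only on $z$, and its formation commutes with change of
$V$. It does not depend on the chart either: for an open
$\Spec A'\subset\Spec A$, the element $\tilde t$ for $A$ pulls back to the one
for $A'$, since both are values of $t_E$.

A map $A\to\prod C_i^{\sharp+}$ extends to $\wt A^\wedge$ factor by factor.
Hence $\Spd\wt A^\wedge\to(\Spec A)^\sd$ is a surjection of $v$-sheaves. The
rule $S\mapsto M(\BX_{\CO^+(S^\sharp)})^\otimes$ is a $v$-sheaf, because
$W(\CO^+)$ is one, and its sections are determined by their values at geometric
points. Therefore the elements $\tilde t$ descend and glue to a
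$\phi$-invariant section $t$ of $M^\otimes$ over $\sS^\sd$. It has the values
$t_z$, and it induces $t_E$ on the generic fiber.

\smallskip
\noindent\emph{Step 3: the $\CG$-shtuka.}
Let $\Spa(C,C^+)\to\sS^\sd$ be a geometric point. Lift it to
$\Spd\wt A^\wedge$, apply Proposition \ref{spread} (i) to $V=C^+$, and complete
$V'$ for the topology given by a pseudo-uniformizer of $C$. We find that
$(M,t)$ is standard over a geometric point which covers the given one. Witt
vectors commute with products. So any affinoid perfectoid space over a chart
has a $v$-cover, a product of points, on which $(M,t)$ is standard.

Over an affinoid $S$ on which $(M,t)$ is standard, the Frobenius of $M$ in a
standard basis is an element $h\in\CH(W(\CO^+(S))[1/\xi])$ which fixes $s$. By
Lemma \ref{ff} we have $h\in\CG(W(\CO^+(S))[1/\xi])$, and two standard bases
differ by a unique element of $\CG(W(\CO^+(S)))$. Hence the $\CG$-shtukas
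$(\CG,h\phi)$ descend to a $\CG$-shtuka $\sP$ over $\sS^\sd$, whose associated
pair is $(\sV,t)$. By Lemma \ref{ff} again, $\sP$ is identified with $\sP_E$
over $(\sS^\sd)_\eta$. The closed locus where $\sP$ is bounded by $\mu$
contains the generic fiber, so it is everything by Lemma \ref{dense}. This
proves b). \qed

\subsection{Completed local rings}\label{ss:compl}
We now prove property c). Let $x\in\sS(k)$. By Proposition \ref{spread} (ii) we
can choose a standard basis of $(M(\BX_x),t_x)$ over $W(k)$. In this basis the
Frobenius is an element $b\in G(\breve\BQ_p)$, and $x^*\sP=(\CG,b\phi)$. Any
other choice of $b_x$ is $\sigma$-conjugate to $b$ under $\CG(\breve\BZ_p)$,
because by \eqref{ring} the functions on $\CY_{[0,\infty)}$ over $\Spd k$ are
just $W(k)$. So it is enough to treat $b_x=b$.

Write $\wh\sS_{/x}=\Spf R$ and $U=\Spd R$. The ring $R$ is a normal local
domain, flat over $\breve O$. Let $D$ be the universal deformation ring of
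$\BX_x$ over $\breve O$. By Serre--Tate theory, $D$ surjects onto the completed
local ring of $\CA$ at $i(x)$. Since $i$ is finite, and is a closed immersion
over $E$,
\begin{equation}\label{finite}
D\to R\ \text{ is finite,}\qquad D[1/p]\to R[1/p]\ \text{ is surjective.}
\end{equation}
Let $f\colon U\to\Spd D$ be the induced map. It is qcqs, since its pull-back to
an affinoid perfectoid space is closed in a finite-dimensional ball. By lying
over, a geometric point of $\Spd D$ lifts to $U$ if and only if it kills
$I=\ker(D\to R)$.

By \cite[Thm.~25.1.2]{SW}, the functor $M$ identifies the $v$-sheaf of the
Rapoport--Zink space of $\BX_x$ with $\Mint_{\CH,b,\mu}$. The completion of the
latter at its base point is therefore $\Spd D$.

\smallskip
\noindent\emph{Step 1: the framing.}
The map $f$ gives a framing $\iota$ of $\sV$ over $U$. Then $\iota^{-1}(t)$ is
a section of $\mathbf B(N)$ over $U$, for the isocrystal
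$N=(\Lambda\otimes\breve\BQ_p,b\sigma)^\otimes$. It is constant by Lemmas
\ref{dense} and \ref{constant}, and its value on $\Spd k\subset U$ is $s$. So
$\iota(s)=t$, which means that $\iota$ is a framing of the $\CG$-shtuka $\sP$.
The resulting map $U\to\Mint_{\CG,b,\mu}$ sends $\Spd k$ to $x_0$. By
functoriality of specialization, we obtain a factorization
\[
f\colon U\xrightarrow{\ \Psi\ }\CN_b\xrightarrow{\ j\ }\Spd D .
\]
The tautological shtuka pulls back to $\sP$ under $\Psi$. As $j$ is a
monomorphism (Lemma \ref{mono}), $\Psi$ is the base change of $f$ along $j$. In
particular it is qcqs. It remains to show that $\Psi$ is bijective on geometric
points; then we can take $\Theta_x=\Psi^{-1}$.

\smallskip
\noindent\emph{Step 2: surjectivity.}
The image of $|\Psi|$ is the closed subset $Z$ where $I$ vanishes. The rigid
space $U_\eta$ is non-empty and open in the analytification of
$\Sh_{\breve E}$. So $U_\eta\to(\Mint_{\CG,b,\mu})_\eta$ is a map of smooth
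rigid spaces of the same pure dimension, cf.\ \cite[Prop.~10.2.3]{SW}. By
\eqref{finite}, it is injective on tangent spaces. Hence it is \'etale, and
$Z\cap|\CN_{b,\eta}|$ is open, closed and non-empty in $|\CN_{b,\eta}|$.
Proposition \ref{conn} gives $Z=|\CN_b|$. Thus every geometric point of $\CN_b$
lifts to $U$.

\smallskip
\noindent\emph{Step 3: injectivity.}
In characteristic zero, injectivity follows from \eqref{finite}. In
characteristic $p$ an argument is needed, because $\sS$ is defined by
normalization. We use the next lemma. For $K=k$, comp.\
\cite[Cor.~1.3.11]{Ki2}, \cite[Cor.~6.3]{Zho} and \cite[\S 4.10]{PR}.

\begin{lemma}\label{points}
Let $K$ be an algebraically closed field of characteristic $p$, and let $z,z'$
be $K$-points of a chart $\Spec A\subset\sS$. If $i(z)=i(z')$ and $t_z=t_{z'}$,
then $z=z'$.
\end{lemma}

\begin{proof}
First let $K=k$. We can use the same standard basis for $z$ and $z'$, and so
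the same $b$, $D$ and $j$. By Step 2, the completions of $\sS$ at $z$ and at
$z'$ have the same image $j(\CN_b)$ in $\Spd D$. Hence there are two
$O_{\mathbb C_p}$-points of $\sS$, lifting $z$ and $z'$, with the same image in
$\CA$. They coincide, since $i$ is a closed immersion over $E$ and $\sS$ is
separated. So $z=z'$.

In general, let $Y$ be the special fiber of $\Spec A\times_\CA\Spec A$. The
ring $\bar A=\wt A/\sqrt{p\wt A}$ is a perfect quotient of $\wt A^\wedge$. Let
$\wt Y$ be the perfection of $\Spec\bar A\times_\CA\Spec\bar A$. It is affine,
and it is integral and surjective over $Y$. The two pull-backs of $\tilde t$
are elements of one finite projective $W(\CO(\wt Y))$-module, so the locus
where they agree is closed. Its image $Y_0\subset Y$ is closed, and the
geometric points of $Y_0$ are the pairs $(z,z')$ in $Y$ with $t_z=t_{z'}$. By
the case $K=k$, all closed points of $Y_0$ lie on the diagonal. As $Y$ is of
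finite type over a finite field, all of $Y_0$ lies on the diagonal.
\end{proof}

Now let $u,u'\colon R\to C^+$ be geometric points of $U$ in characteristic $p$
with $\Psi(u)=\Psi(u')$. They agree on $D$, so they give the same point of
$\CA$ and the same framed shtuka. The tensors $t_u$ and $t_{u'}$ both equal
$\iota(s)$ over $\CY_{[r,\infty)}$, so they are equal. By Lemma \ref{points},
$u$ and $u'$ agree on a chart $A$ around $x$. Being continuous and
$\breve O$-linear, they agree on $R$. This proves c), and Theorem \ref{main}
follows. \qed

\subsection{Uniqueness}\label{ss:uniq}
Finally we prove Theorem \ref{uniq}. Let $\sS$ and $\sS'$ be the members of
level $\eK$ of the two systems. By symmetry, it suffices to extend the identity
of $\Sh$ to a morphism $\sS\to\sS'$. Since $\sS$ is flat and $\sS'$ is
separated, it is enough to do this near each $x\in\sS(k)$.

By flatness, $x$ lifts to an $O_F$-point, with $F/\breve E$ finite. Let
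$y\in\Sh(F)$ be its generic fiber. The $O_F$-point lifts to the whole tower,
because the transition maps are finite \'etale and surjective. By a) for the
second system, $y$ extends to an $O_F$-point of $\sS'$. Let $x'\in\sS'(k)$ be
its reduction. Write $\Spf R$ and $\Spf R'$ for the completions at $x$ and
$x'$. Their generic fibers are open neighborhoods of $y$ in the analytification
of $\Sh_{\breve E}$. Let $U_0$ be a connected open neighborhood of $y$
contained in both.

The inverses of $\Theta_x$ and $\Theta_{x'}$ give two framings $\iota$ and
$\iota'$ of $\sP_E$ over $U_0$. In a faithful representation of $G$, the
element $g=\iota'^{-1}\iota$ is a section of $\mathbf B(N)$, where $N$ is the
internal Hom of the isocrystals of $b_x$ and $b_{x'}$. By Lemma \ref{constant}
it is constant, so $g\in G(\breve\BQ_p)$. Changing framings by $g$ is an
isomorphism $\Mint_{\CG,b_x,\mu}\simeq\Mint_{\CG,b_{x'},\mu}$ which carries
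$\Theta_x^{-1}|_{U_0}$ to $\Theta_{x'}^{-1}|_{U_0}$. Specializing $y$, we see
that it preserves the base points, hence their completions. By
\cite[Prop.~18.4.1]{SW} we obtain an isomorphism $\Spf R\simeq\Spf R'$ which is
the identity on $U_0$.

The classical points of $U_0$ are Zariski dense in the integral scheme
$\Spec R[1/p]$, cf.\ \cite[Lem.~7.1.9]{dJ}. So $\Spec R\simeq\Spec R'\to\sS'$
and $\Spec R\to\sS$ restrict to the same map $\Spec R[1/p]\to\Sh$. Therefore
the functions on an affine neighborhood of $x'$, viewed as rational functions
on $\sS$, lie in $R\cap{\rm Frac}(\CO_{\sS,x})$. This intersection is
$\CO_{\sS,x}$, by faithful flatness. Hence the identity of $\Sh$ extends to a
neighborhood of $x$. \qed

\begin{thebibliography}{DHKZ}

\bibitem[An]{An} J.~Ansch\"utz, \emph{Extending torsors on the punctured
${\rm Spec}(A_{\rm inf})$}, J.~reine angew.\ Math.\ 783 (2022).

\bibitem[AGLR]{AGLR} J.~Ansch\"utz, I.~Gleason, J.~Louren\c co, T.~Richarz,
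\emph{On the $p$-adic theory of local models}, arXiv:2201.01234.

\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow, P.~Scholze, \emph{Integral $p$-adic
Hodge theory}, Publ.\ Math.\ IH\'ES 128 (2018).

\bibitem[BS]{BS} B.~Bhatt, P.~Scholze, \emph{Projectivity of the Witt vector
affine Grassmannian}, Invent.\ Math.\ 209 (2017).

\bibitem[BT]{BT} F.~Bruhat, J.~Tits, \emph{Groupes r\'eductifs sur un corps
local II}, Publ.\ Math.\ IH\'ES 60 (1984).

\bibitem[CS]{CS} A.~Caraiani, P.~Scholze, \emph{On the generic part of the
cohomology of compact unitary Shimura varieties}, Ann.\ of Math.\ 186 (2017).

\bibitem[DHKZ]{DHKZ} P.~Daniels, P.~van Hoften, D.~Kim, M.~Zhang, \emph{On a
conjecture of Pappas and Rapoport}, arXiv:2403.19771.

\bibitem[DY]{DY} P.~Daniels, A.~Youcis, \emph{Canonical integral models of
Shimura varieties of abelian type}, arXiv:2402.05727.

\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Crystalline Dieudonn\'e module theory via
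formal and rigid geometry}, Publ.\ Math.\ IH\'ES 82 (1995).

\bibitem[FF]{FF} L.~Fargues, J.-M.~Fontaine, \emph{Courbes et fibr\'es
vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

\bibitem[FS]{FS} L.~Fargues, P.~Scholze, \emph{Geometrization of the local
Langlands correspondence}, arXiv:2102.13459.

\bibitem[Fo]{Fo} J.-M.~Fontaine, \emph{Le corps des p\'eriodes $p$-adiques},
Ast\'erisque 223 (1994).

\bibitem[Gl1]{Gl1} I.~Gleason, \emph{Specialization maps for Scholze's category
of diamonds}, arXiv:2012.05483.

\bibitem[Gl2]{Gl2} I.~Gleason, \emph{On the geometric connected components of
moduli spaces of $p$-adic shtukas and local Shimura varieties},
arXiv:2107.03579.

\bibitem[GIZ]{GIZ} I.~Gleason, A.~Ivanov, F.~Zillinger, \emph{Meromorphic
vector bundles on the Fargues--Fontaine curve}, arXiv:2307.00887.

\bibitem[GL]{GL} I.~Gleason, J.~Louren\c co, \emph{Tubular neighborhoods of
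local models}, Duke Math.~J.\ 173 (2024).

\bibitem[G\"u]{Gu} A.~G\"uthge, \emph{Perfect-prismatic $F$-crystals and
$p$-adic shtukas in families}, arXiv:2307.01108.

\bibitem[Hu]{Hu} R.~Huber, \emph{A generalization of formal schemes and rigid
analytic varieties}, Math.~Z.\ 217 (1994).

\bibitem[IKY]{IKY} N.~Imai, H.~Kato, A.~Youcis, \emph{The prismatic realization
functor for Shimura varieties of abelian type}, arXiv:2310.08472.

\bibitem[Ki1]{Ki1} M.~Kisin, \emph{Integral models for Shimura varieties of
abelian type}, J.~Amer.\ Math.\ Soc.\ 23 (2010).

\bibitem[Ki2]{Ki2} M.~Kisin, \emph{Mod $p$ points on Shimura varieties of
abelian type}, J.~Amer.\ Math.\ Soc.\ 30 (2017).

\bibitem[KP]{KP} M.~Kisin, G.~Pappas, \emph{Integral models of Shimura
varieties with parahoric level structure}, Publ.\ Math.\ IH\'ES 128 (2018).

\bibitem[La]{La} E.~Landvogt, \emph{Some functorial properties of the
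Bruhat--Tits building}, J.~reine angew.\ Math.\ 518 (2000).

\bibitem[Ma]{Ma} K.~Madapusi Pera, \emph{Toroidal compactifications of integral
models of Shimura varieties of Hodge type}, Ann.\ Sci.\ \'ENS 52 (2019).

\bibitem[MY]{MY} K.~Madapusi, A.~Youcis, \emph{On canonicity for integral
models of Shimura varieties with hyperspecial level}, arXiv:2604.06442.

\bibitem[Pa]{Pa} G.~Pappas, \emph{On integral models of Shimura varieties},
Math.\ Ann.\ 385 (2023).

\bibitem[PR]{PR} G.~Pappas, M.~Rapoport, \emph{$p$-adic shtukas and the theory
of global and local Shimura varieties}, Camb.~J.\ Math.\ 12 (2024);
arXiv:2106.08270.

\bibitem[Sc1]{Sc1} P.~Scholze, \emph{Perfectoid spaces: a survey}, Current
Developments in Mathematics 2012.

\bibitem[Sc2]{Sc2} P.~Scholze, \emph{\'Etale cohomology of diamonds},
arXiv:1709.07343.

\bibitem[SW]{SW} P.~Scholze, J.~Weinstein, \emph{Berkeley lectures on $p$-adic
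geometry}, Ann.\ of Math.\ Studies 207, 2020.

\bibitem[St]{St} \emph{The Stacks project},
\url{https://stacks.math.columbia.edu}.

\bibitem[Wu]{Wu} Z.~Wu, \emph{$S=T$ for Shimura varieties and moduli spaces of
$p$-adic shtukas}, arXiv:2110.10350.

\bibitem[Zho]{Zho} R.~Zhou, \emph{Mod $p$ isogeny classes on Shimura varieties
with parahoric level structure}, Duke Math.~J.\ 169 (2020).

\bibitem[Zhu]{Zhu} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake
in mixed characteristic}, Ann.\ of Math.\ 185 (2017).

\end{thebibliography}

\end{document}
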